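\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\pt}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\vf}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Ls}{\mathcal{L}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\br}[1]{\langle #1\rangle}
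\newcommand{\Str}{\operatorname{Str}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Td}{\operatorname{Td}}
\newcommand{\ch}{\operatorname{ch}}
\renewcommand{\Re}{\operatorname{Re}}

\title{On the zeta function associated with the singular Laplacians of integrable metrics on a K\"ahler manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hajli proved that the zeta function of the singular Laplacian attached to the canonical metrics on $\p^1$ is regular at zero, and that its derivative there is the generalized analytic torsion $T_g$. We extend this theorem to compact K\"ahler manifolds of any dimension, to vector bundles of any rank, and to all integrable metrics on the bundle and on the manifold. The torsion zeta function continues meromorphically to $\Re(s)>0$, its limit at zero does not depend on the metrics, and
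\[
\zeta'(0^+)=T_g .
\]
If the metrics are $\alpha$-H\"older, it continues to $\Re(s)>-\alpha/2$ and is holomorphic at zero. This half-plane is optimal, and for general integrable metrics holomorphy at zero can fail.
\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{H1}, Hajli studied the Laplacian of $\mathcal O(m)$ on $\p^1$ when both $\mathcal O(m)$ and $T\p^1$ carry their canonical metrics, which are continuous but not smooth. Its eigenvalues are given by zeros of combinations of Bessel functions. From this he deduced that its zeta function is holomorphic at zero, with
\begin{equation}\label{hajli}
\zeta(0)=-\frac23-\frac m2,\qquad
\zeta'(0)=T_g=4\zeta_{\mathbb Q}'(-1)-\frac16-\log\frac{(m+2)^{m+1}}{((m+1)!)^2}.
\end{equation}
Here $T_g$ is the generalized torsion, a limit of torsions of smooth approximating metrics. The purpose of this article is to show that the equality $\zeta'(0)=T_g$ holds for all integrable metrics, in every dimension.

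We first fix the setting. Let $X$ be a compact connected K\"ahler manifold of dimension $n$ and $E$ a holomorphic vector bundle on $X$. A \emph{pair} $\m=(\omega,h)$ consists of a continuous positive definite $(1,1)$-form $\omega=i\sum g_{j\bar k}dz^j\wedge d\bar z^k$, closed as a current, and a continuous hermitian metric $h$ on $E$. We call $\m$ \emph{integrable} if, in local holomorphic frames, the entries of $g$ and $h$ are locally linear combinations of continuous plurisubharmonic (psh) functions. This includes the integrable metrics on line bundles of \cite{Zhang,Maillot,H1}.

The $L^2$ products of $\m$ define a Hilbert space adjoint $\db^*$, and Laplacians $\Delta^q=\db\db^*+\db^*\db$ on $E$-valued $(0,q)$-forms. We normalize them so that the principal part is $-g^{j\bar k}\pt_j\pt_{\bar k}$. Their spectra are discrete (Lemma \ref{spectrum}). Summing over the non-zero eigenvalues $\la$ of $\Delta^q$, we put
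\[
\Theta_\m(t)=\sum_q(-1)^{q+1}q\sum_\la e^{-t\la},\qquad
\zeta_\m(s)=\sum_q(-1)^{q+1}q\sum_\la\la^{-s}\quad(\Re(s)>n).
\]
For $n=1$, $\zeta_\m$ is the zeta function of $\Delta^0$. For smooth $\m$, the number $T(\m)=\zeta_\m'(0)$ is the holomorphic torsion of Ray and Singer \cite{RS}. Bismut, Gillet and Soul\'e \cite[Theorem 2.16]{BGS2} proved that in this case
\begin{equation}\label{smooth}
\Theta_\m(t)=\frac{a_{-1}}t+a_0+O(t)\qquad(t\to0),
\end{equation}
where
\begin{align*}
a_{-1}&=\int_X\frac{[\omega]}{2\pi}\Td(TX)\ch(E),\\
a_0&=\int_X(\Td'-n\Td)(TX)\ch(E)+\sum_q(-1)^qq\dim H^q(X,E),
\end{align*}
and $\Td'(x_1,\dots,x_n)=\pt_b\Td(x_1+b,\dots,x_n+b)|_{b=0}$.

For singular metrics, the earlier spectral results that we know concern $n=1$. The equality $\zeta'(0)=T_g$ is stated on compact Riemann surfaces in \cite{H2} for the trivial bundle, and in \cite{H3} for ``$1$-integrable'' line bundles, which are defined by summability and gradient conditions on an approximating sequence. Park, Pfeffer and Sheffield \cite{PPS} prove a cut-off form of Polyakov's formula for Lipschitz conformal factors, and Kalvin \cite{Kalvin} treats conical singularities. We do not use these results. In higher dimension, Hajli \cite{H4} defines $T_g$ by approximation when $\omega$ is smooth and $E$ is an integrable line bundle without higher cohomology. To our knowledge it had not been related to the spectrum of the singular operators.

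The text has two parts. In Section \ref{sec2} we construct $T_g(\m)$ for every integrable pair, following the method of \cite{H1,H4}. In Section \ref{sec3} we study $\zeta_\m$ and prove the following.

\begin{theorem}\label{main}
Let $\m$ be an integrable pair on $(X,E)$.
\begin{enumerate}
\item We have $\Theta_\m(t)=a_{-1}/t+a_0+o(1)$ as $t\to0$, and $\zeta_\m(s)-a_{-1}/(s-1)$ extends holomorphically to $\Re(s)>0$.
\item As $s\to0$ in any sector $|\arg s|\le\frac\pi2-\eps$,
\[
\zeta_\m(s)\longrightarrow a_0,\qquad \zeta_\m'(s)\longrightarrow T_g(\m).
\]
\item If $\omega$ and $h$ are also $\alpha$-H\"older, $0<\alpha\le1$, then $\zeta_\m(s)-a_{-1}/(s-1)$ extends holomorphically to $\Re(s)>-\alpha/2$. In particular $\zeta_\m(0)=a_0$ and $\zeta_\m'(0)=T_g(\m)$.
\end{enumerate}
\end{theorem}

Part (3) contains the theorem of \cite{H1}. It applies to the canonical metrics of all smooth projective toric varieties and of all polarized dynamical systems on smooth varieties (Corollary \ref{canonical}). The domains of continuation cannot be improved:

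\begin{theorem}\label{sharp}
Let $n\ge1$. For every $\alpha\in\,]0,1]$ there is an $\alpha$-H\"older integrable pair in dimension $n$ such that $\zeta_\m(s)\to-\infty$ as $s$ decreases to $-\alpha/2$. There is also an integrable pair in dimension $n$ such that $\zeta_\m$ does not extend holomorphically to any neighbourhood of $0$.
\end{theorem}

Theorem \ref{main} concerns the alternating sum only, not the zeta function of each $\Delta^q$. Discontinuous metrics are not considered.

The curvature of an integrable metric is only a measure, so the cancellations of local index theory cannot be controlled by its size. We control them by positivity. The main step, Theorem \ref{key}, bounds heat supertraces by mixed Monge--Amp\`ere masses of translates of one psh function, and these are bounded by the Chern--Levine--Nirenberg inequality. The proof uses the algebraic cancellation of Berezin and Patodi \cite{BGV}, auxiliary Grassmann variables in the manner of \cite{BGS2}, and variants of the 3G inequality \cite{CFZ}. Three lemmas of a standard nature are proved in the appendix.

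\section{The generalized holomorphic analytic torsion on a K\"ahler manifold}\label{sec2}

\subsection{Integrable metrics}

On an open subset of $\C^n$, we say that a continuous psh function $u$ \emph{dominates} a continuous complex function $f$ if $u+\Re(cf)$ is psh for all $|c|\le1$. This relation is preserved by mollification and by locally uniform limits. A function is locally dominated exactly when it is locally a linear combination of continuous psh functions. We then call it integrable.

Suppose that $u$ and $f$ are smooth, and write $\theta(v)=\pt_v\pt_{\bar v}u$ and $|v|_\theta=\theta(v)^{1/2}$ for $v\in\C^n$. Domination means $|\pt_v\pt_{\bar v}f|\le\theta(v)$, and it implies $|\pt_w\pt_{\bar v}f|\le2|w|_\theta|v|_\theta$. If $|f|\le K$, then $u'=|f|^2+(2K+1)u+|z|^2$ satisfies
\begin{equation}\label{uprime}
\pt_v\pt_{\bar v}u'\ge\theta(v)+|\pt_vf|^2+|\pt_{\bar v}f|^2+|v|^2 .
\end{equation}
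By the chain rule, a smooth function $\Phi(z,f_1,\dots,f_k)$ of dominated functions is locally dominated by a multiple of $\sum u_j'$. By mollification the same holds for continuous $f_j$ and $u_j$. Hence integrability of a metric does not depend on the frame, and a metric $e^{u_2-u_1}$ on a line bundle, with $u_1,u_2$ continuous and psh, is integrable.

We write $\|\m-\m'\|$ for the uniform distance, measured with a fixed smooth pair.

\begin{definition}
A family $\F$ of smooth pairs is \emph{controlled} if its members are uniformly equivalent and equicontinuous and if, near each point, the entries of each $\m\in\F$ in fixed holomorphic frames are dominated by a smooth psh function $u_\m$, the family $(u_\m)$ being bounded and equicontinuous.
\end{definition}

Finite unions and convex hulls of controlled families are controlled. The approximating sequences of \cite{H1,H4}, which are quotients of uniformly convergent sequences of smooth positive metrics, are controlled.

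Let $\F$ be controlled, and let $B_k\subset\C^n$ be the ball of radius $k$. By \eqref{uprime} we can choose finitely many charts, each defined near $\overline{B_5}$ and trivializing $E$, whose balls $B_1$ cover $X$, and enlarge the $u_\m$ so that every entry $f$ of $g$ or $h$ satisfies
\begin{equation}\label{dom}
|\pt_w\pt_{\bar v}f|\le|w|_\theta|v|_\theta,\qquad
|\pt_vf|+|\pt_{\bar v}f|+|v|\le|v|_\theta .
\end{equation}
From now on $\theta$ is set equal to zero outside $B_3$, and $\tau$ is the sum over the charts of the functions $\tr\theta$. The notation $\lesssim$ refers to constants that are uniform over $\F$.

Let $D(\theta_1,\dots,\theta_n)$ be the mixed discriminant of non-negative hermitian forms, that is, up to a constant, the density of the wedge product of the associated $(1,1)$-forms. It is multilinear, and if $\theta_j=\sum_l|\sigma_{j,l}|^2$ with linear forms $\sigma_{j,l}$, then
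\begin{equation}\label{disc}
D(\theta_1,\dots,\theta_n)=\sum_{l_1,\dots,l_n}|\det(\sigma_{1,l_1},\dots,\sigma_{n,l_n})|^2 .
\end{equation}
The Chern--Levine--Nirenberg inequality \cite[Chapter III, \S3]{Dem} bounds the mass of $dd^cu_1\wedge\dots\wedge dd^cu_n$ on a ball by $C\prod\sup|u_j|$, the suprema being taken on the doubled ball. Applied to translates of $u_\m$, it gives
\begin{equation}\label{CLN}
\int_{\C^n}D\bigl(\theta(x+a_1),\dots,\theta(x+a_n)\bigr)\,dx\lesssim1
\qquad\text{for all }a_1,\dots,a_n\in\C^n .
\end{equation}
For $n\ge2$, $a\in B_4$ and $\eps<1/2$, the Riesz representation formula gives
\begin{equation}\label{kato}
\int_{|y-a|<\eps}|y-a|^{2-2n}\tr\theta(y)\,dy\lesssim\sup_{|y-a|=2\eps}|u_\m(y)-u_\m(a)| ,
\end{equation}
and the right side tends to $0$ with $\eps$, uniformly in $a$ and $\m$.

\begin{lemma}\label{reg}
Every integrable pair $\m$ is the uniform limit, as $\delta\to0$, of a controlled family $\m_\delta=(\omega_\delta,h_\delta)$ with $[\omega_\delta]=[\omega]$ and $\|\m_\delta\|_{C^k}\le C_k\delta^{-k}$ for all $k$. If $\m$ is $\alpha$-H\"older, then $\|\m-\m_\delta\|\lesssim\delta^\alpha$.
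\end{lemma}

\begin{proof}
Write $\omega=\omega^0+i\pt\db\psi$ with $\omega^0$ smooth and closed. By elliptic regularity $\psi$ is $C^1$, and it is $C^2$ in the H\"older case. It is integrable because $\pt\db\psi$ is bounded. Its derivatives are integrable too. Indeed
\[
\pt_v\pt_{\bar v}(\pt_k\psi)=\sum_l\bar v^l\,\pt_v(g_{k\bar l}-g^0_{k\bar l}),
\]
so we may apply \eqref{uprime} to the mollifications and pass to the limit. If $(\chi_a)$ is a partition of unity subordinate to trivializing charts, the entries of $\pt\db(\chi_a\psi)$ and of $\chi_ah$ are therefore integrable, and they are $\alpha$-H\"older if $\m$ is. With a mollifier $\rho_\delta$ in each chart, put
\[
\omega_\delta=\omega^0+i\pt\db\sum_a(\chi_a\psi)*\rho_\delta,\qquad h_\delta=\sum_a(\chi_ah)*\rho_\delta .
\]
If $u$ dominates $f$, then $u*\rho_\delta$ dominates $f*\rho_\delta$, and changes of frame are handled by \eqref{uprime}. So this family is controlled for small $\delta$. The other assertions are the usual properties of mollifiers.
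\end{proof}

\subsection{The Quillen metric and the generalized torsion}

\begin{lemma}\label{spectrum}
For every pair the spectrum of $\Delta^q$ is discrete, and its $k$-th non-zero eigenvalue is comparable to $k^{1/n}$, uniformly for uniformly equivalent pairs. Replacing $\m$ by a nearby pair $\m'$ multiplies it by $1+O(\|\m-\m'\|)$, uniformly in $k$.
\end{lemma}

\begin{proof}
The topological vector spaces $L^2$ and the closed operator $\db$, which has closed range, do not depend on the pair. The non-zero spectrum of $\Delta^q$ is described by the min--max values, in degrees $q$ and $q-1$, of the quotient $\|\db f\|^2/\|f\|^2_{L^2/\ker\db}$. It suffices to compare these quotients for two pairs, and to use Weyl's law for one smooth pair.
\end{proof}

For smooth $\m$, the Quillen metric on the determinant of $H^\bullet(X,E)$ is $h_Q=h_{L^2}\exp T(\m)$. We use the anomaly formula \cite[Theorem 1.22]{BGS3} in the following form. Along a smooth path of smooth pairs, the derivative of $\log h_Q$ is the integral of a universal polynomial which is linear in the entries of $g^{-1}\dot g$ and $h^{-1}\dot h$, and of degree $n$ in the entries of the curvature matrices of $TX$ and $E$.

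\begin{proposition}\label{Tg}
If $\F$ is controlled, then $|T(\m)-T(\m')|\lesssim\|\m-\m'\|$ on $\F$.
\end{proposition}

\begin{proof}
We use the segment from $\m$ to $\m'$. By \eqref{dom}, each curvature entry is a $(1,1)$-form $\beta$ with $|\beta(w,\bar v)|\lesssim|w|_\theta|v|_\theta$. A product of $n$ such forms is $O(\det\theta)$, so \eqref{CLN} bounds the variation of $\log h_Q$ by $C\|\m-\m'\|$. The same bound holds for $\log h_{L^2}$, since the $L^2$ norm on $H^q(X,E)$ is the quotient norm of $\ker\db/\operatorname{im}\db$.
\end{proof}

\begin{definition}
The \emph{generalized torsion} of an integrable pair $\m$ is $T_g(\m)=\lim T(\m_j)$, where $(\m_j)$ is any controlled sequence converging uniformly to $\m$.
\end{definition}

By Lemma \ref{reg} and Proposition \ref{Tg}, this limit exists and does not depend on the sequence. It agrees with the generalized torsion of \cite{H1,H4} whenever the latter is defined.

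\section{Regularization of the zeta function of an integrable pair}\label{sec3}

\subsection{A uniform bound for heat supertraces}

Let $\m$ be smooth, let $\nabla$ be the Chern connection on $\Lambda^{0,\bullet}\otimes E$, and let $\iota_{\bar k}$ be contraction with $\pt/\pt\bar z^k$. The Bochner--Kodaira formula for $\Delta=\bigoplus\Delta^q$ reads
\begin{equation}\label{BK}
\Delta=-g^{j\bar k}\nabla_j\nabla_{\bar k}+\W,\qquad
\W=g^{j\bar k}W_{j\bar l}\,d\bar z^l\wedge\iota_{\bar k},
\end{equation}
where $W$ is the curvature of $E\otimes K_X^{-1}$, see \cite[\S3.6]{BGV}. For a smooth function $\psi$ we put $\Nn_\psi=g^{j\bar k}(\pt_j\pt_{\bar l}\psi)\,d\bar z^l\wedge\iota_{\bar k}$.

\begin{theorem}\label{key}
Let $\F$ be controlled. For $\m\in\F$, $0<t\le1$, $b\in C^\infty(X,\operatorname{End}E)$, $\psi\in C^\infty(X)$ and $j=0,1$,
\[
\bigl|(t\pt_t)^j\Str\bigl((b+\Nn_\psi)e^{-t\Delta}\bigr)\bigr|\lesssim\|b\|_\infty+\|\pt\db\psi\|_\infty .
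\]
\end{theorem}

The proof occupies the rest of this subsection. We may assume $n\ge2$, since taking the product with $(\p^1,\mathcal O)$, with fixed smooth metrics, multiplies these supertraces by $\chi(\p^1,\mathcal O)=1$.

\subsubsection{Reduction to the resolvent}

Let $0<r\le r_0$, where $r_0\le1$ is small and depends only on $\F$. We replace $\omega$ by $r^{-2}\omega$ and the coordinates $z$ by $z/r$. The balls $B_k$ keep their names, so they now have radius $k/r$. The form $\theta$ is still the Levi form of $u_\m$, and $\tau$ is computed in the new coordinates. Then \eqref{CLN} is unchanged, and \eqref{dom} holds with the term $|v|$ replaced by $r|v|$. All constants below are independent of $r$.

Put $R=(\la+\Delta)^{-1}$ with $|\la|=1$ and $|\arg\la|\le3\pi/4$, and let $N_0=(2n+2)(n+2)$. We shall prove that, for each fixed $N>N_0$,
\begin{equation}\label{goal}
|\Str(bR^N)|\lesssim\|b\|_\infty,\qquad|\Str(\Nn_\psi R^{N+1})|\lesssim\|\pt\db\psi\|_\infty .
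\end{equation}
In the original scale, and for large $N$, this bounds $\Str((b+\Nn_\psi)(\la+\Delta)^{-N})$ by $C|\la|^{-N}(\|b\|_\infty+\|\pt\db\psi\|_\infty)$ when $|\la|\ge r_0^{-2}$ and $|\arg\la|\le3\pi/4$. Now
\[
e^{-t\Delta}=\frac{(N-1)!}{2\pi i}\,t^{1-N}\int e^{t\la}(\la+\Delta)^{-N}d\la ,
\]
the contour being made of the rays $\arg\la=\pm3\pi/4$, $|\la|\ge1/t$, and the arc through $1/t$ that joins them. This formula and its derivative in $t$ give the theorem for $t\le r_0^2$. For $t\ge r_0^2$ it follows from Lemma \ref{spectrum}.

Let $d$ be the rescaled distance. It is comparable to the euclidean one on $B_4$. Put $\mu=1+\tau$ and $P=2n+3$, and fix $M>2n+P(4n+4)$. For $k=1,2$ let
\[
G_k(a,z)=\min(d(a,z),1)^{k-2n}\,(1+d(a,z))^{-M}.
\]
By \eqref{kato} and a covering by unit balls,
\begin{equation}\label{dynkin}
\sup_a\int_XG_2(a,y)\mu(y)\,dy\lesssim1,
\end{equation}
and this needs only $M>2n$. For a finite set $Y\subset X$, let $\Tt(Y)$ be the maximum, over all trees with vertex set $Y$, of the product of $G_2$ over the edges. Put
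\[
G_k(a,Y)=\max_{y\in Y}G_k(a,y),\qquad\Phi_k(a;Y)=\Tt(Y)\,G_k(a,Y).
\]
The next two lemmas are proved in the appendix.

\begin{lemma}\label{resolvent}
For each $k\ge1$ the kernel of $R^k$ is $O(G_2)$, and it is $O(1)$ if $k>n$. Moreover $\nabla R^k=S_k+S\mu R^k$, where the kernels of $S_k$ and $S$ are $O(G_1)$.
\end{lemma}

\begin{lemma}\label{trees}
For $Y$ of bounded cardinality, $k=1,2$, and any exponent $M>2n$,
\begin{gather}
\Phi_2(y;Y)\le\Tt(Y\cup y)\lesssim\Phi_2(y;Y),\label{t0}\\
G_k(a,y)\Phi_2(y;Y)\le\Phi_k(a;Y\cup y),\label{t1}\\
G_1(z,y)\Phi_2(z;Y)\lesssim\Phi_1(z;Y\cup y),\label{t2}\\
\int_XG_k(a,z)G_1(z,y)\Phi_1(z;Y)\,dz\lesssim\Phi_k(a;Y\cup y).\label{t3}
\end{gather}
\end{lemma}

\subsubsection{Chains of resolvents}

Fix a chart and a point $x\in B_1$. Put $\br y=1+d(x,y)$ and
\[
\theta^x=\int_{\C^n}(1+|a|)^{-2n-1}\theta(x+a)\,da .
\]
Then $|v|_{\theta^x}\gtrsim r|v|$. Let $\hat\theta(y)=\theta(y)+\theta^x$ for $y\in B_3$, and $\hat\theta=0$ elsewhere on $X$. Using the square root of its matrix, write $\hat\theta(y)(v)=\sum_{l=1}^n|\sum_j\sigma_{lj}(y)v^j|^2$.

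Introduce Grassmann variables $\eta^1,\dots,\eta^n,\bar\eta^1,\dots,\bar\eta^n$ which anticommute with odd endomorphisms of $\Lambda^{0,\bullet}$. We denote by $[\,\cdot\,]_{\rm top}$ the coefficient of their product. Put $\sigma_l=\sum_j\sigma_{lj}\eta^j$ and $\bar\sigma_l=\sum_j\overline{\sigma_{lj}}\,\bar\eta^j$. A \emph{weight} $\bw(y)$ is $\br y^P$ times one of
\[
\mu(y),\qquad\mu(y)^{1/2}\sigma_l(y),\qquad\mu(y)^{1/2}\bar\sigma_l(y),\qquad\sigma_l(y)\bar\sigma_{l'}(y).
\]
Below, all sums have a bounded number of terms, and $\Xi$ denotes a tensor that contains no Grassmann variable.

\begin{definition}
A \emph{density} is a sum of terms $\bw(z)\Xi(z)$ with $|\Xi|\lesssim1$. A \emph{potential} is a sum of terms $\int\bw(y)\Xi(z,y)\,dy$ with $|\Xi|\lesssim G_1(z,y)$. A \emph{vertex} is a sum of operators of three kinds: multiplication by a density; $A\cdot\nabla$, where $A$ is a potential; multiplication by a product of two potentials. A \emph{chain} is an operator $R^{k_0}V_1R^{k_1}\cdots V_mR^{k_m}$, where $k_i\ge1$ and the $V_i$ are vertices.
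\end{definition}

We identify $\sum A_j\eta^j$ with the linear form $A(w)=\sum A_jw^j$, and similarly for expressions that are linear in $\bar\eta$ or bilinear in $\eta$ and $\bar\eta$. By linear algebra, such an expression is a bounded combination of the weights at $y\in B_3$ as soon as
\begin{equation}\label{crit}
|A(w)|\lesssim\br y^P\mu(y)^{1/2}|w|_{\hat\theta(y)},\quad\text{respectively}\quad
|A(w,\bar v)|\lesssim\br y^P|w|_{\hat\theta(y)}|v|_{\hat\theta(y)} .
\end{equation}

\begin{proposition}\label{chain}
There is a function $H\ge0$ on $B_1$, with $\int_{B_1}H\lesssim1$, which has the following property. If $K$ is a chain at $x$ with $m\le2n+1$ and with fixed exponents satisfying $\sum k_i>N_0$, then $|[K(x,x)]_{\rm top}|\lesssim H(x)$.
\end{proposition}

\begin{proof}
We first show, for any chain $K$ with $m$ vertices and for $j=0,1$, that $\nabla_a^jK(a,z)$ is a sum of integrals
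\begin{equation}\label{induct}
\int\bw_1(y_1)\cdots\bw_p(y_p)\,\Xi\,dy_1\cdots dy_p,\qquad
|\Xi|\lesssim\Phi_{2-j}(a;\{z,y_1,\dots,y_p\}),\quad p\le2m+j .
\end{equation}
Suppose that this holds for $K'$, let $V$ be a vertex, and apply to $VK'$ an operator whose kernel is $O(G_k)$. The result has the form \eqref{induct} with the bound $\Phi_k$, and with at most two more points than $K'$. For a density this is \eqref{t1}. For $A\cdot\nabla$ it is \eqref{t3}. For a product of two potentials it is \eqref{t2} followed by \eqref{t3}. By Lemma \ref{resolvent}, this proves the case $j=0$ for $K=R^{k_0}VK'$. The case $j=1$ then follows from $\nabla K=S_{k_0}VK'+S\mu K$ and \eqref{t1}. For $m=0$ the claim follows in the same way from Lemma \ref{resolvent}.

Under the hypotheses of the proposition, some $k_i$ is at least $n+3$. So $K=K_1R^kK_2$, where $K_1,K_2$ are chains and $k>n$, and
\[
K(x,x)=\iint K_1(x,y)R^k(y,y')K_2(y',x)\,dy\,dy' .
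\]
The middle kernel is bounded. We apply \eqref{induct} and \eqref{t0} to $K_1$ and $K_2$, and we give $y$ and $y'$ the weight $\br\cdot^P\mu\ge1$. Two trees that share only the point $x$ form a tree. Hence $K(x,x)$ is a sum of integrals of the form \eqref{induct} with $p\le4n+4$ and $|\Xi|\lesssim\Tt(x,y_1,\dots,y_p)$.

Let $I$ (resp.\ $J$) be the set of indices whose weight contains some $\sigma_l$ (resp.\ some $\bar\sigma_l$). The top coefficient of $\prod\bw_i(y_i)$ vanishes unless $|I|=|J|=n$. In that case its modulus is $\prod\br{y_i}^P$ times
\[
\Bigl(|\det(\sigma_{l_i}(y_i))_{i\in I}|\prod_{i\notin I}\mu(y_i)^{1/2}\Bigr)
\Bigl(|\det(\sigma_{l'_i}(y_i))_{i\in J}|\prod_{i\notin J}\mu(y_i)^{1/2}\Bigr).
\]
We bound this product by the sum of the squares of its two factors, and we use \eqref{disc}. After relabelling the points, it remains to estimate
\[
\int D\bigl(\hat\theta(y_1),\dots,\hat\theta(y_n)\bigr)\prod_{i>n}\mu(y_i)\,
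\prod_{i}\br{y_i}^P\;\Tt(x,y_1,\dots,y_p)\,dy .
\]
For any tree, $\br{y_i}$ is at most the product of $1+d$ over its edges. Thus $\prod\br{y_i}^P\,\Tt\le\Tt'$, where $\Tt'$ is defined with the exponent $M-P(4n+4)>2n$. We integrate out $y_p,\dots,y_{n+1}$ by \eqref{t0} and \eqref{dynkin}. What remains is at most a constant times
\[
H(x)=\int_{(\C^n)^n}\Tt''(0,a_1,\dots,a_n)\,D\bigl(\theta(x+a_1)+\theta^x,\dots,\theta(x+a_n)+\theta^x\bigr)\,da ,
\]
where $\Tt''$ is the euclidean version of $\Tt'$. The function $\Tt''(0,\cdot)$ is integrable, and $\theta^x$ is an integral of translates of $\theta$ against a finite measure. By multilinearity and \eqref{CLN}, $\int_{B_1}H\lesssim1$.
\end{proof}

\subsubsection{Conjugation of the Laplacian}

Choose a cut-off $\chi$ supported in $B_2$ and equal to $1$ on $B_{3/2}$, whose derivatives of order $k$ are $O(r^k)$. Let $\rho$ be a radial mollifier supported in the unit ball of the new coordinates. Let $\Gamma$ be the fundamental solution of $\Delta_0=\sum\pt_j\pt_{\bar j}$, and put $\Gamma_0=\Gamma-\rho*\Gamma$. By the mean value property $\Gamma_0$ is supported in the unit ball. Thus the kernels $\rho$ and $\pt\Gamma_0$ are $O(G_1)$, and
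\begin{equation}\label{average}
\pt f=\rho*\pt f+\pt\Gamma_0*\Delta_0f .
\end{equation}
For $f\in C_c^\infty(\C^n)$, let $\ell f$ be the holomorphic part of the Taylor polynomial of order two of $\rho*f$ at $x$. Its coefficients are $O(\|f\|_\infty)$. In the appendix we prove:

\begin{lemma}\label{taylor}
If $f$ is supported in $B_2$ and $z\in B_2$, then
\[
\pt(f-\ell f)(z)=\pt\Gamma_0*\Delta_0f(z)+\int k(z,y)\cdot\pt\db f(y)\,dy,
\]
where $k$ does not depend on $f$ and $|k(z,y)|\lesssim\br z^P\br y^{-2n-1}$.
\end{lemma}

Put $\varepsilon_j=g_{j\bar k}d\bar z^k\wedge$, so that $\varepsilon_j\iota_{\bar k}+\iota_{\bar k}\varepsilon_j=g_{j\bar k}$. Define
\[
\be=\chi\sum\eta^j\varepsilon_j,\quad\bi=\chi\sum\iota_{\bar k}\bar\eta^k,\quad
\mathbf g=\sum g_{j\bar k}\eta^j\bar\eta^k,\quad\mathbf f=\chi^2\mathbf g,\quad
U=e^{\be}e^{\bi}e^{-\chi\ell\mathbf f}.
\]
The last factor of $U$ is scalar. For an endomorphism $\Xi$ of the fibre of $\Lambda^{0,\bullet}\otimes E$ at $x$, we have Berezin's formula
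\begin{equation}\label{berezin}
[U(x)^{-1}\Xi\,U(x)]_{\rm top}=\pm\det g(x)\,\mathrm{Id}\otimes\str_\Lambda\Xi ,
\end{equation}
where $\str_\Lambda\Xi\in\operatorname{End}E_x$ is the supertrace over $\Lambda^{0,\bullet}$. To see this, reduce to $g(x)=\mathrm{Id}$ by a linear change of variables. The left side is then, up to sign, the iterated supercommutator of $\Xi$ with all the $\varepsilon_j$ and all the $\iota_{\bar k}$. Both sides vanish on each monomial $\varepsilon_I\iota_J$ except the full one, on which both are $\pm1$.

\begin{lemma}\label{vertex}
We have $U^{-1}\nabla U=\nabla+A$ and $U^{-1}\Delta U=\Delta+V$, where $A$ is a potential and $V$ is a vertex without term of Grassmann degree zero.
\end{lemma}

\begin{proof}
For constant vectors $w,v$ put $g_{w\bar v}=\sum g_{j\bar k}w^j\bar v^k$. The K\"ahler condition gives $\pt_jg_{w\bar v}=\pt_wg_{j\bar v}$ and $\pt_{\bar k}g_{w\bar v}=\pt_{\bar v}g_{w\bar k}$. So \eqref{dom} gives
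\begin{equation}\label{kahler}
|\pt g_{w\bar v}|\lesssim|w|_\theta|v|,\qquad|\db g_{w\bar v}|\lesssim|w||v|_\theta,\qquad
|\pt\db g_{w\bar v}|+|W_{w\bar v}|\lesssim|w|_\theta|v|_\theta .
\end{equation}
We also use $r|v|\le|v|_\theta\le\mu^{1/2}|v|$ on $B_3$. In particular $|\pt\db(\chi^2g_{w\bar v})|\lesssim|w|_\theta|v|_\theta$.

The commutation relations give $A=\nabla\be+\nabla\bi+\mathbf s$, with the scalar term
\[
\mathbf s=[\nabla\be,\bi]-d(\chi\ell\mathbf f)=\chi^2\pt\mathbf g+\chi\,d\chi\,\mathbf g-d(\chi\ell\mathbf f).
\]
All these terms are supported in $B_2$.

\emph{$\nabla\be$ and $\nabla\bi$ are potentials.} They are given by $\nabla(\chi w)=d\chi\,w+\chi g^{j\bar k}\pt g_{w\bar k}\,\pt_j$ and by its conjugate. By \eqref{average} and \eqref{kahler}, $\pt g_{w\bar k}(z)$ is an integral in $y$ of linear forms in $w$ bounded by $CG_1(z,y)\mu(y)^{1/2}|w|_{\theta(y)}$. The same is true of $d\chi(z)w=\int\rho(z-y)\,d\chi(z)w\,dy$. We conclude by \eqref{crit}.

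\emph{$\mathbf s$ is a potential.} As $\ell\mathbf f$ is holomorphic,
\[
\mathbf s=\pt(\mathbf f-\ell\mathbf f)+\mathbf s',\qquad
\mathbf s'=\chi(\db\chi-\pt\chi)\mathbf g+d\bigl((1-\chi)\ell\mathbf f\bigr).
\]
We apply Lemma \ref{taylor} to $\mathbf f$. The term $\pt\Gamma_0*\Delta_0\mathbf f$ is a potential by \eqref{crit}. By the Cauchy--Schwarz inequality, the other term of that lemma is bounded by
\begin{equation}\label{far}
C\br z^P|w|_{\theta^x}|v|_{\theta^x}.
\end{equation}
The form $\mathbf s'$ vanishes on $B_{3/2}$ and is $O(\br z^2|w||v|)$. Outside $B_{3/2}$ we have $\br z\gtrsim1/r$, hence $|v|\lesssim\br z|v|_{\theta^x}$. So $\mathbf s'$ is also bounded by \eqref{far}. A term on $B_2$ bounded by \eqref{far} is a potential, as one sees by multiplying it by $1=\int\rho(z-y)\,dy$.

\emph{$V$ is a vertex.} By \eqref{BK},
\[
V=-g^{j\bar k}\bigl(A_j\nabla_{\bar k}+A_{\bar k}\nabla_j+A_jA_{\bar k}+(\nabla_jA_{\bar k})\bigr)
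+[\W,\be]+[\W,\bi]+[[\W,\be],\bi].
\]
The first three terms have the required form. We check by \eqref{crit} that the others are densities. The commutators with $\W$ have coefficients $W_{w\bar k}$, $W_{j\bar v}$ and $W_{w\bar v}$, which are covered by \eqref{kahler}. The contributions of $\nabla\be$ and $\nabla\bi$ to $\nabla_jA_{\bar k}$ are given by $\nabla_j\nabla_{\bar k}(\chi w)$ and by the conjugate of $\nabla_{\bar j}\nabla_k(\chi w)$. Both are $O(\mu^{1/2}|w|_\theta)$ by \eqref{kahler}. Finally $\mathbf s_{\bar k}=(\pt_{\bar k}\chi)(\chi\mathbf g-\ell\mathbf f)$. In $\pt_j\mathbf s_{\bar k}$, the term containing $\pt_j\mathbf g$ is $O(r|w|_\theta|v|)=O(|w|_\theta|v|_\theta)$. The remaining terms vanish on $B_{3/2}$ and are $O(\br z^2|w||v|)$, so they are bounded by \eqref{far}.
\end{proof}

\subsubsection{End of the proof of Theorem \ref{key}}

By Lemma \ref{vertex}, $U^{-1}RU=\sum_{m=0}^{2n}(-RV)^mR$, and any product containing more than $2n$ factors $V$ vanishes. So $U^{-1}R^NU$ is a sum of chains with at most $2n$ vertices. By \eqref{berezin} and Proposition \ref{chain},
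\[
|\str_\Lambda R^N(x,x)|\lesssim H(x)\qquad(x\in B_1).
\]
Integrating and summing over the charts, we obtain the first inequality of \eqref{goal}.

For the second, we may assume that $\|\pt\db\psi\|_\infty=1$ and that $\psi$ has mean zero for a fixed smooth K\"ahler metric. The Green representation of that metric gives, after rescaling, $|\psi|\lesssim r^{-2}$ and $|d\psi|\lesssim r^{-1}$. Hence $|\pt\db(\chi\psi)|\lesssim1$. Let $\xi=g^{j\bar k}(\pt_j\psi)\pt_{\bar k}$. Then $\db\iota_\xi+\iota_\xi\db=\nabla_\xi+\Nn_\psi$. Since $\db$ commutes with $R$ and $\Str$ vanishes on supercommutators,
\begin{equation}\label{Z}
-N\Str(\Nn_\psi R^{N+1})=\Str Z,\qquad Z=\sum_{k=1}^NR^k\nabla_\xi R^{N+1-k}.
\end{equation}

Fix $x\in B_1$ and put $\phi=\chi\,\ell(\chi\psi)$. The operator $\sum_kR^k[\Delta,\phi]R^{N+1-k}=[\phi,R^N]$ has a kernel that vanishes on the diagonal. So $Z(x,x)$ does not change if $\nabla_\xi$ is replaced by
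\[
V_0=\nabla_\xi+[\Delta,\phi]
=g^{j\bar k}\bigl(\pt_j(\psi-\phi)\nabla_{\bar k}-(\pt_{\bar k}\phi)\nabla_j-\pt_j\pt_{\bar k}\phi\bigr).
\]
The coefficients of $V_0$ are scalar and $O(\br z^P)$. On $B_{3/2}$ this follows from Lemma \ref{taylor}, because $\phi$ is holomorphic there. Elsewhere on $X$ they are $O(r^{-2}\br z^2)$, and $\br z\gtrsim1/r$. Such coefficients are both densities and potentials, for the weight $\br y^P\mu(y)$. Since $U^{-1}V_0U$ is obtained from $V_0$ by replacing $\nabla$ with $\nabla+A$, it is a vertex.

We may therefore apply \eqref{berezin} and Proposition \ref{chain} again, now to chains with at most $2n+1$ vertices. We get $|\str_\Lambda Z(x,x)|\lesssim H(x)$. By \eqref{Z}, this proves \eqref{goal} and Theorem \ref{key}.\qed

\subsection{Application: regularization of the zeta function}

Let $\gamma$ be Euler's constant. For any pair we define
\[
Q_\m(t)=\int_t^\infty\Theta_\m(t')\frac{dt'}{t'},\qquad
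T_\m(t)=Q_\m(t)-\frac{a_{-1}}t+a_0(\log t+\gamma).
\]
For $\Re(s)>n$ we have $\Gamma(s)\zeta_\m(s)=s\int_0^\infty t^{s-1}Q_\m(t)\,dt$. Hence, for any constant $c$,
\begin{multline}\label{mellin}
\Gamma(s+1)\zeta_\m(s)=a_0+s(c-\gamma a_0)\\
+s^2\Bigl(\frac{a_{-1}}{s-1}+\int_0^1t^{s-1}(T_\m(t)-c)\,dt+\int_1^\infty t^{s-1}Q_\m(t)\,dt\Bigr).
\end{multline}
The last integral is entire. For smooth $\m$, \eqref{smooth} and \eqref{mellin} show that $T_\m(t)\to T(\m)$ as $t\to0$.

\begin{proposition}\label{lipschitz}
Let $\F$ be a controlled family with a single K\"ahler class. For $\m,\m'$ in the uniform closure of $\F$ and $0<t\le1$,
\[
|T_\m(t)-T_{\m'}(t)|+|\Theta_\m(t)-\Theta_{\m'}(t)|\lesssim\|\m-\m'\| .
\]
\end{proposition}

\begin{proof}
By Lemma \ref{spectrum} we may assume that $\m,\m'\in\F$. Along the segment that joins them, $\dot\omega=i\pt\db\psi$ for some smooth $\psi$. The derivative of the $L^2$ product is $(\mathcal B\,\cdot,\cdot)$, where
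\[
\mathcal B=h^{-1}\dot h+\tr(g^{-1}\dot g)-\Nn_\psi .
\]
The derivative of $\db^*$ is $[\db^*,\mathcal B]$, and the variation formula of Ray and Singer \cite{RS,BGS3} reads $\dot\Theta(t)=-t\pt_t\Str(\mathcal Be^{-t\Delta})$. If $\Pi$ is the projection onto harmonic forms, it follows that
\begin{equation}\label{variation}
\dot T(t)=\Str(\mathcal Be^{-t\Delta})-\Str(\mathcal B\Pi).
\end{equation}
The rank of $\Pi$ is constant, so it suffices to apply Theorem \ref{key} to the convex hull of $\F$.
\end{proof}

The sharp exponent in the H\"older case comes from Richardson extrapolation.

\begin{lemma}\label{extrap}
Let $f$ be bounded on $]0,1]$, and let $\alpha>0$ and $\beta\ge0$ satisfy $\alpha/2+\beta\le1$. Suppose that for each $k$ and each small $\delta$ there is a polynomial $p$ of degree less than $k$, with $p(0)=0$, such that
\[
|f(t)-p(t)|\le C_k\bigl(\delta^\alpha t^\beta+\delta^{-2n}(t/\delta^2)^k\bigr)\qquad(0<t\le\delta^2).
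\]
Then $f(t)=O(t^\sigma)$ for every $\sigma<\alpha/2+\beta$.
\end{lemma}

\begin{proof}
Put $\mathcal R_jf(t)=2^jf(t/2)-f(t)$. The product $\mathcal R_1\cdots\mathcal R_{k-1}$ annihilates $p$. Take $\delta=t^{1/2-\eps}$ with $\eps$ small, and then $k$ large. This gives $\mathcal R_1\cdots\mathcal R_{k-1}f=O(t^\sigma)$. If $F$ is bounded and $\mathcal R_jF=O(t^\sigma)$, then
\[
(t/2)^{-\sigma}|F(t/2)|\le2^{\sigma-j}\bigl(t^{-\sigma}|F(t)|+C\bigr).
\]
Since $\sigma<j$, iteration gives $F=O(t^\sigma)$. We remove the factors $\mathcal R_j$ one at a time.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\m_\delta$ be given by Lemma \ref{reg}. Put $f=T_\m(\cdot)-T_g(\m)$ and $f_\delta=T_{\m_\delta}(\cdot)-T(\m_\delta)$. By Propositions \ref{Tg} and \ref{lipschitz},
\[
|f(t)-f_\delta(t)|+|\Theta_\m(t)-\Theta_{\m_\delta}(t)|\lesssim\|\m-\m_\delta\|\qquad(0<t\le1).
\]
Letting first $t$ and then $\delta$ tend to $0$, we find that $f(t)\to0$ and that $\Theta_\m(t)-a_{-1}/t\to a_0$. Formula \eqref{mellin} with $c=T_g(\m)$ now gives (1).

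Since $f(t)\to0$, we have $\int_0^1t^{s-1}f(t)\,dt=o(1/\Re(s))$ as $s\to0$ with $\Re(s)>0$. Also $1/\Gamma(s+1)=1+\gamma s+O(s^2)$. So $\zeta_\m(s)=a_0+sT_g(\m)+o(|s|)$ in every sector. Cauchy's inequality, applied in a slightly larger sector, gives (2).

Suppose now that $\m$ is $\alpha$-H\"older, so that $|f-f_\delta|\lesssim\delta^\alpha$. In the coordinates $z/\delta$, the Laplacians of $(\delta^{-2}\omega_\delta,h_\delta)$ are uniformly elliptic, and their coefficients are bounded in every $C^k$. The expansion of their heat kernels on the diagonal \cite[Chapter 2]{BGV} is therefore uniform for times at most $1$. The rescaled volume is $O(\delta^{-2n})$. Together with \eqref{smooth}, this gives
\[
\Theta_{\m_\delta}(t)=\frac{a_{-1}}t+a_0+\sum_{j=1}^{k-1}a_j(\delta)t^j+O\bigl(\delta^{-2n}(t/\delta^2)^k\bigr)\qquad(t\le\delta^2).
\]
Now $f_\delta(t)=-\int_0^t(\Theta_{\m_\delta}(t')-a_{-1}/t'-a_0)\,dt'/t'$. So Lemma \ref{extrap} applies with $\beta=0$, and $f=O(t^\sigma)$ for all $\sigma<\alpha/2$. By \eqref{mellin}, this proves (3).
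\end{proof}

\subsubsection{The canonical metrics}

\begin{corollary}\label{canonical}
Let $X$ be smooth and projective, and let $\omega$ be smooth, or more generally Lipschitz and integrable. Let $h$ be the canonical metric of a line bundle $L$ in one of the following cases:
\begin{enumerate}
\item $X$ is toric;
\item $L$ is ample and $F^*L\simeq L^{\otimes d}$ for an endomorphism $F$ of $X$ and some $d\ge2$.
\end{enumerate}
Then $\zeta_\m$ is holomorphic at $0$, with $\zeta_\m(0)=a_0$ and $\zeta_\m'(0)=T_g(\m)$. In the toric case it is holomorphic for $\Re(s)>-1/2$, $s\ne1$.
\end{corollary}

\begin{proof}
These metrics are integrable \cite{Maillot,Zhang}. In the toric case, the local weights are differences of functions $\log\max_j|f_j|^2$, where the $f_j$ are monomials without common zero. So they are Lipschitz. In the second case, the weight relative to a smooth metric is $\sum_{k\ge0}d^{-k}u\circ F^k$ with $u$ smooth. It is $\alpha$-H\"older as soon as $\operatorname{Lip}(F)^\alpha<d$.
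\end{proof}

For $\mathcal O(m)$ on $\p^1$, the coefficient $g=\max(1,|z|)^{-4}$ defines a Lipschitz integrable metric, and
\[
a_0=-\int_{\p^1}\Bigl(\frac{c_1(T\p^1)}3+\frac{c_1(\mathcal O(m))}2\Bigr)=-\frac23-\frac m2 .
\]
The value of $T_g$ is obtained from the anomaly formula in \cite[\S2]{H1}. So \eqref{hajli} follows without any knowledge of the eigenvalues.

\subsubsection{Optimality of the half-plane}

Let $X=\C/\Z[i]$, $g=1$, $E=\mathcal O$ and $h=e^{-\vf}$. We write $\Ls=-\pt_z\pt_{\bar z}$ and $W=-\Ls\vf$, and $H^\sigma$ denotes the Sobolev space.

\begin{proposition}\label{abscissa}
Let $0<\sigma_0<\alpha<1$. Suppose that $W$ is a measure such that $|W|$ gives mass $O(\eps^\alpha)$ to every disc of radius $\eps$, and that $\vf\in H^{1+\sigma}$ if and only if $\sigma<\sigma_0$. Then $\zeta_\m$ is holomorphic for $-\sigma_0<\Re(s)<1$, and $\zeta_\m(s)\to-\infty$ as $s$ decreases to $-\sigma_0$.
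\end{proposition}

\begin{proof}
The potentials of the positive and negative parts of $W$ are $\alpha$-H\"older, so $\m$ is integrable and $\alpha$-H\"older. We first replace $\vf$ by a convex combination of its mollifications $\vf_\delta$. The bound on $W$ remains uniform. Since $|d\vf|\lesssim|z|^{-1}*|W|$, it gives, for $t$ bounded,
\[
e^{-t\Ls}|W|\lesssim t^{\alpha/2-1},\qquad e^{-t\Ls}|d\vf|\lesssim t^{(\alpha-1)/2}.
\]
We have $\Delta^q=\Ls+(\pt_z\vf)\pt_{\bar z}+qW$ for $q=0,1$. Let $K_t^q$ and $p_t$ be the heat kernels of $\Delta^q$ and $\Ls$ for Lebesgue measure. The first bound above is a uniform Kato condition, so the proof of \eqref{gauss} below gives $|K_t^q|\lesssim p_{Ct}$ for $t\le1$. Multiplying Gaussians on the universal cover, we have for $F\ge0$
\[
\int p_{t-u}(x,z)F(z)p_u(z,y)\,dz\le p_t(x,y)\sup e^{-\frac{u(t-u)}t\Ls}F .
\]
Insert these bounds in Duhamel's formula
\[
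K_t^q-p_t=-\int_0^tK^q_{t-u}\bigl((\pt_z\vf)\pt_{\bar z}+qW\bigr)p_u\,du .
\]
We obtain $|K_t^q-p_t|\lesssim t^{\alpha/2}p_{Ct}$. A second use of Duhamel's formula gives
\begin{align*}
K_t^0(x,x)-K_t^1(x,x)&=\int_0^t\!\!\int K^0_{t-u}(x,y)W(y)K^1_u(y,x)\,dy\,du\\
&=\frac1\pi\int_0^1\bigl(e^{-ta(1-a)\Ls}W\bigr)(x)\,da+O_{L^1}(t^{\alpha/2}).
\end{align*}
Here we used that $p_{t-u}(x,y)p_u(y,x)$ equals $(\pi t)^{-1}p_{u(t-u)/t}(x,y)$ up to a term whose integral in $x$ is exponentially small.

Put $f_\vf=T_\m(\cdot)-T_g(\m)$ and
\[
J_\vf(t)=\frac1{2\pi}\int_0^1\bigl((1-e^{-ta(1-a)\Ls})\Ls\vf,\vf\bigr)_{L^2}\,da\ \ge0 .
\]
We apply \eqref{variation} with $\mathcal B=-\dot\vf$, and subtract its limit as $t\to0$. We find that the derivative of $f_\vf+J_\vf$ along a segment of mollifications is $O(\|\dot\vf\|_\infty t^{\alpha/2})$. Returning to the original $\vf\in H^1$ by a passage to the limit, we get
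\[
|(f_\vf+J_\vf)(t)-(f_{\vf_\delta}+J_{\vf_\delta})(t)|\lesssim\delta^\alpha t^{\alpha/2}.
\]
Both $f_{\vf_\delta}$ and $J_{\vf_\delta}$ vanish at $0$ and have Taylor remainders $O(\delta^{-2}(t/\delta^2)^k)$. By Lemma \ref{extrap} with $\beta=\alpha/2$, we have $f_\vf+J_\vf=O(t^\sigma)$ for all $\sigma<\alpha$. By \eqref{mellin}, the function
\[
\Gamma(s+1)\zeta_\m(s)+s^2\int_0^1t^{s-1}J_\vf(t)\,dt
\]
extends holomorphically to $-\alpha<\Re(s)<1$.

Finally, $J_\vf(t)$ is comparable to $\sum_k|k|^2\min(1,t|k|^2)|\hat\vf(k)|^2$. For $s=-\sigma\in\,]-1,0[$, the last integral is therefore finite exactly when $\vf\in H^{1+\sigma}$. The proposition follows by monotone convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Taking the product with $(\p^{n-1},\mathcal O)$ does not change $\Theta_\m$, because $\chi(X,\mathcal O)=0$ and $\chi(\p^{n-1},\mathcal O)=1$. So it suffices to work on the elliptic curve $X$.

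Let $\nu$ be a probability measure which gives mass comparable to $\eps^\alpha$ to discs of radius $\eps\le1$ centred on its support. We take a self-similar Cantor measure if $\alpha<1$, and arc length on a closed geodesic if $\alpha=1$. Let $\vf^{(\alpha)}$ solve $-\Ls\vf^{(\alpha)}=\nu-1$. It is $\alpha$-H\"older and integrable. For $0<\sigma<1$, it lies in $H^{1+\sigma}$ exactly when $\iint d(x,y)^{-2\sigma}d\nu\,d\nu<\infty$, that is, when $\sigma<\alpha/2$. Proposition \ref{abscissa} gives the first assertion. When $\alpha=1$ we apply it with the exponent $3/4$ and $\sigma_0=1/2$.

For the second assertion, let $\alpha_j=1/(j+1)$. For a real sequence $c\in\ell^1$, let $\zeta_c$ be the zeta function of the integrable weight
\[
\vf_c=\sum_{j\ge1}c_j\,\frac{\vf^{(\alpha_j)}}{1+\|\vf^{(\alpha_j)}\|_\infty}.
\]
For $k\ge2$, let $Z_k$ be the set of $c$ such that $\zeta_c$ extends to a holomorphic function bounded by $k$ on $|s|<1/k$.

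The function $\vf^{(\alpha_j)}$ is locally dominated by $\vf^{(\alpha_j)}+2|z|^2$. So if $c^{(i)}\to c$ in $\ell^1$, the mollifications of the $\vf_{c^{(i)}}$ define a controlled family. By Proposition \ref{lipschitz} and \eqref{mellin}, $\zeta_{c^{(i)}}(s)\to\zeta_c(s)$ for $0<s<1$. By Montel's theorem, $Z_k$ is closed.

The finitely supported sequences whose last non-zero index $j$ is at least $k$ are dense in $\ell^1$. For such a sequence, $\zeta_c$ is unbounded at $-\alpha_j/2$ by Proposition \ref{abscissa}, so $c\notin Z_k$. Thus each $Z_k$ is nowhere dense. By Baire's theorem, some $c$ belongs to none of them.
\end{proof}

\section{Appendix}

\subsection{On the kernel of the resolvent}

\begin{proof}[Proof of Lemma \ref{resolvent}]
We begin in the original scale. The metric identifies $\Lambda^{0,\bullet}\otimes E$, with its connection, with the holomorphic bundle $F_+=\Lambda^\bullet TX\otimes E$. Let $F_-$ be its dual. Let $F$ be one of $E,F_+,F_-$, and on $F$-valued forms put $\mathcal D=\db+\db^*$ and $\Delta_F=\mathcal D^2$. All curvatures involved are $O(\tau)$.

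Let $\Ls=-g^{j\bar k}\pt_j\pt_{\bar k}$, and let $p_t^c$ be the heat kernel of $\Ls-c\tau$. By the Weitzenb\"ock formula and Kato's inequality \cite{HSU}, $|e^{-t\Delta_F}(a,z)|\le p_t^c(a,z)$ for a uniform constant $c$. The metrics are uniformly equivalent, so $p_t^0$ satisfies a uniform Gaussian upper bound \cite{SC}. By \eqref{kato}, $\sup\int_0^te^{-u\Ls}\tau\,du\to0$ as $t\to0$, uniformly over $\F$. Khasminskii's lemma \cite{AS} then gives $\int p_t^c(a,z)\,dz\le Ce^{Ct}$ for every fixed $c$.

The Cauchy--Schwarz inequality in the Feynman--Kac formula gives $(p_t^c)^2\le p_t^0\,p_t^{2c}$. Integrating this and using the semigroup property, we get $p_t^c\le Ct^{-n}e^{Ct}$ for every fixed $c$. Using the same inequality once more, we obtain the case $j=0$, $t>0$ of
\begin{equation}\label{gauss}
|\mathcal D^je^{-t\Delta_F}(a,z)|\le C|t|^{-n-j/2}\exp\Bigl(C|t|-\frac{d(a,z)^2}{C|t|}\Bigr),\qquad j=0,1,\quad|\arg t|\le\frac\pi3 .
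\end{equation}

For the general case we use Davies' weights \cite{Davies}. Let $\phi=\kappa\,d(\cdot,z)$ with $\kappa\ge0$, and let $f_u=\exp(-ue^{i\vartheta}\Delta_F)f$, with $\vartheta$ in a compact subset of $]-\pi/2,\pi/2[$. Integration by parts gives
\[
\pt_u\|e^\phi f_u\|^2\le-\cos\vartheta\,\|e^\phi\mathcal Df_u\|^2+C\kappa^2\|e^\phi f_u\|^2 .
\]
The same inequality holds with $\mathcal Df$ in place of $f$. Together they give $\|e^\phi\mathcal D^jf_u\|\le Cu^{-j/2}e^{C\kappa^2u}\|e^\phi f\|$. Now write
\[
\mathcal D^je^{-t\Delta_F}=e^{-t_0\Delta_F}\,\mathcal D^je^{-(t-2t_0)\Delta_F}\,e^{-t_0\Delta_F},\qquad t_0=|t|/10,
\]
and use the real-time bound for the outer factors. The kernel at $(a,z)$ is at most $C|t|^{-n-j/2}\exp(C|t|+C\kappa^2|t|-\kappa\,d(a,z))$. Optimizing in $\kappa$ gives \eqref{gauss}.

After rescaling, the term $C|t|$ in the exponent of \eqref{gauss} becomes $Cr^2|t|$. We use
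\[
(\la+\Delta_F)^{-k}=\frac1{(k-1)!}\int t^{k-1}e^{-\la t}e^{-t\Delta_F}dt
\]
along the ray $\arg t=-\frac49\arg\la$, on which $\Re(\la t)\ge|t|\cos(5\pi/12)$. For $r_0$ small, the kernel of $\mathcal D^j(\la+\Delta_F)^{-k}$ is thus $O(G_{2-j})$, and it is bounded if $j=0$ and $k>n$. For $F=E$ this is the first assertion.

Put $\Delta_+=-g^{j\bar k}\nabla_j\nabla_{\bar k}$, $\Delta_-=-g^{j\bar k}\nabla_{\bar k}\nabla_j$ and $R_\pm=(\la+\Delta_\pm)^{-1}$. Then $\Delta_+$ is $\Delta_{F_+}$ in degree zero, where $\mathcal D=\nabla^{0,1}$. The antilinear isometry $F_+\to F_-$ carries $\Delta_-$ and $\nabla^{1,0}$ to $\Delta_{F_-}$ and $\mathcal D$ in degree zero. So the kernels of $\nabla^{0,1}R_+$ and $\nabla^{1,0}R_-$ are $O(G_1)$. The differences $\Delta-\Delta_\pm$ are endomorphisms of size $O(\tau)$. The second assertion now follows from
\[
R^k=R_\pm R^{k-1}-R_\pm(\Delta-\Delta_\pm)R^k ,
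\]
from $G_2\le G_1$, and from \eqref{conv} below.
\end{proof}

\subsection{Some inequalities between Green kernels}

\begin{proof}[Proof of Lemma \ref{trees}]
As functions of the distance, $G_1$ and $G_2$ are decreasing and change by a bounded factor when the distance is doubled. The quotient $G_2/G_1=\min(d,1)$ is non-decreasing. Balls of radius $\varrho$ have volume $O(\varrho^{2n})$ and $n\ge2$, so the usual composition estimate for Riesz kernels gives
\begin{equation}\label{conv}
\int G_1(z,y)G_1(z,b)\,dz\lesssim G_2(y,b).
\end{equation}

The first inequality of \eqref{t0} is obtained by attaching $y$ to its nearest point in $Y$. It implies \eqref{t1}. For the second, take a tree on $Y\cup y$. Let $b_1,\dots,b_j$ be the neighbours of $y$, with $b_1$ the nearest. Then $d(b_1,b_i)\le2d(y,b_i)$, so for $i\ge2$ we may replace the edge $yb_i$ by $b_1b_i$ at a bounded cost. This makes $y$ a leaf.

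For \eqref{t2}, it suffices to show that $G_1(z,y)G_2(z,b)\lesssim G_2(y,b)G_1(z,\{y,b\})$. This is clear if $d(z,b)\ge d(y,b)/2$. Otherwise $d(z,y)\ge d(y,b)/2\ge d(z,b)$, and
\[
G_1(z,y)G_2(z,b)\le G_2(z,y)G_1(z,b)\lesssim G_2(y,b)G_1(z,b).
\]

For \eqref{t3}, it suffices to show that
\[
\int G_k(a,z)G_1(z,y)G_1(z,b)\,dz\lesssim G_2(y,b)G_k(a,\{y,b\}).
\]
By symmetry we may suppose that $\varrho=d(a,y)\le d(a,b)$, so that $d(a,b)\ge d(y,b)/2$. On the set $d(a,z)\ge\varrho/2$ we use \eqref{conv}. The rest of the integral is at most a constant times
\[
\min(\varrho,1)^kG_1(a,y)G_1(a,b)=G_k(a,y)\min(\varrho,1)G_1(a,b)\le G_k(a,y)G_2(a,b),
\]
and $G_2(a,b)\lesssim G_2(y,b)$.
\end{proof}

\subsection{A Taylor formula}

\begin{proof}[Proof of Lemma \ref{taylor}]
Put $F=\rho*f$. By \eqref{average}, it suffices to represent $\pt F-\pt\ell f$. By the definition of $\ell$, the difference $\pt_jF(z)-\pt_j\ell f(z)$ is the sum of
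\[
\sum_k(\rho*\pt_j\pt_{\bar k}f)(x)\,(\bar z^k-\bar x^k)
\]
and of the second order Taylor remainder of $\pt_jF$. The first term has the required form. The remainder is $|z-x|^2$ times a bounded average of third derivatives of $F=(\rho*\Gamma)*\Delta_0f$ at points $z'$ of the segment $[x,z]$. The third derivatives of $\rho*\Gamma$ at $z'-y$ are $O((1+|z'-y|)^{-2n-1})$, hence $O(\br z^{2n+1}\br y^{-2n-1})$. Since $P=2n+3$, the lemma follows.
\end{proof}

\end{document}
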